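\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathcal D}
\newcommand{\tv}{d_{\mathrm{TV}}}
\numberwithin{equation}{section}
\begin{document}

\title{\bf The additive martingales generate the tail $\sigma$-field\\ of super-Brownian motion on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $W_\infty(\lambda)$ be the limit of the additive martingale of a supercritical super-Brownian motion on the real line with quadratic branching, or of binary branching Brownian motion. We prove that the function $\lambda\mapsto W_\infty(\lambda)$, restricted to an arbitrarily short interval around $0$, generates the entire tail $\sigma$-field of the process. Thus every almost sure limit of functionals of the population, in the bulk or at the front, is a function of $W_\infty$. This identifies the bounded space-time harmonic functions, the Poisson boundary, and the limiting total variation distance between populations with different initial states. The proof shows that the whole population at a late time can be simulated from $W_\infty$ alone, with a small error in total variation.
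\end{abstract}

\noindent\textbf{AMS 2020 Mathematics Subject Classification.} Primary 60J68, 60J50; Secondary 60J80, 60G44.

\medskip
\noindent\textbf{Keywords and Phrases.} Super-Brownian motion; Branching Brownian motion; Additive martingale; Tail $\sigma$-field; Poisson boundary.

\section{Introduction}

\subsection{Super-Brownian motion and its additive martingales}

We write $\langle f,\mu\rangle=\int f\,d\mu$. The heat kernel of $\frac12\Delta$ on $\R$ is $p_t$, and $p_t^{(j)}$ is its $j$th spatial derivative. The distance $\tv$ is the supremum over events of the difference of their probabilities. The positive constants $C$ and $c_0$ may change from line to line.

Let $X$ be super-Brownian motion on $\R$ with branching mechanism $\psi(\lambda)=-\lambda+\lambda^2$. Every supercritical quadratic mechanism reduces to this one by scaling. Let $Z$ be branching Brownian motion (BBM) with binary branching at rate $1$, viewed as a process of point measures. The initial states may be random; they are finite measures with compact support. We write $\Xi$ for either process. With $c(\lambda):=1+\lambda^2/2$, the additive martingales are
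$$W_t(\lambda):=\e^{-c(\lambda)t}\langle \e^{-\lambda\,\cdot},\Xi_t\rangle ,$$
and $W_\infty(\lambda)$ denotes their limits.

Yang \cite{Y} determined the rate and the limit law of $W_\infty(\lambda)-W_t(\lambda)$ for super-Brownian motion. The limit laws are mixtures, and the mixing variables are again limits of additive or derivative martingales. The same variables govern the maximum of BBM \cite{LS} and the asymptotic expansions of local particle numbers \cite{RRS,GK}; see also \cite{CP}. This raises the question whether the population remembers anything else about its past.

\subsection{The tail $\sigma$-field}

The question asks for a description of
$$\mathcal T:=\bigcap_{t\ge0}\sigma(\Xi_s:\ s\ge t).$$
In the absence of spatial motion the answer is classical. Lootgieter \cite{L} proved that the martingale limit generates the tail $\sigma$-field of a supercritical Galton--Watson process, up to periodicity; see also Overbeck \cite{O}.

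The boundary theory of spatial branching processes was taken up by Kaimanovich and Woess \cite{KW} and by Candellero and Hutchcroft \cite{CH}. Both papers construct a random limit measure on a boundary of the underlying motion. By an example in \cite{CH}, this measure need not generate $\mathcal T$. In \cite{KW} the identification of the tail and Poisson boundaries over an infinite state space is described as ``horizon-less'', in view of the abundance of martingales already for branching random walks on $\mathbb Z$.

There are two difficulties in our setting. The mean semigroup has continuous spectrum, so no gap separates the modes that are remembered from those that are lost in the noise. Moreover, the particle numbers at the front stay of order one, so no Gaussian approximation is available there.

\subsection{The main result}

\begin{theorem}\label{main}
Let $\Xi=X$ or $\Xi=Z$, and let $I\subset(-1,1)$ be a nonempty open interval. Then, up to null sets,
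$$\mathcal T=\sigma\big(W_\infty(\lambda):\ \lambda\in I\big).$$
\end{theorem}

From now on $W_\infty$ stands for the function $(W_\infty(\lambda))_{|\lambda|<1}$.

\begin{corollary}\label{cor}
Let $\Xi=X$ or $\Xi=Z$.
\begin{description}
\item{(i)} The bounded martingales of the form $h(t,\Xi_t)$ are exactly the processes $\E[g(W_\infty)\mid\Xi_t]$ with $g$ bounded and measurable.
\item{(ii)} For any two initial states $\mu$ and $\mu'$,
$$\lim_{t\to\infty}\tv\big(\pp_\mu(\Xi_t\in\cdot),\pp_{\mu'}(\Xi_t\in\cdot)\big)
=\tv\big(\pp_\mu(W_\infty\in\cdot),\pp_{\mu'}(W_\infty\in\cdot)\big).$$
\item{(iii)} Up to null sets, the $\sigma$-field of events invariant under time shifts is generated by the function $\lambda\mapsto W_\infty(\lambda)W_\infty(0)^{-c(\lambda)}$, taken to be $0$ on $\{W_\infty(0)=0\}$. So this function realizes the Poisson boundary.
\end{description}
\end{corollary}

We outline the proof. Run $Z$ on a clock which lags behind real time by a slowly increasing amount $\tau(r)$. The slowed population has too few offspring. We make up the deficit by immigration into a second population, so that the two together look like an ordinary BBM. The required immigration can be predicted from $W_\infty$, and the prediction error is hidden by the branching noise of the second population. The squared Hellinger cost of this is of order
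$$\int\tau'(r)^2\,\e^{-\tau(r)}\,r\log r\,dr .$$
The integral can be made arbitrarily small while $\tau$ grows enough to make the slowed population negligible. What remains is a BBM built from $W_\infty$ and independent randomness.

Slow deformations of small cost are the idea behind the Mermin--Wagner theorem; see Pfister \cite{P}. We also borrow the link between self-exciting and branching processes from \cite{HO}, Fourier inversion of complex additive martingales from Biggins \cite{B}, and a straight barrier for second moments from Roberts \cite{R}. The proof uses both dimension one and binary branching. We do not settle higher dimensions or the general branching mechanisms considered in \cite{Y}.

\section{Preliminaries for the proofs}

Until Section \ref{sec:end}, $Z$ starts from a fixed nonzero finite point measure $\mu$. Constants may depend on $\mu$ and on the barrier height $K$ introduced next.

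\subsection{Martingales and a barrier}

If $f(s,y)$ has at most exponential growth and solves $(\partial_s+\frac12\Delta+1)f=0$, then $\langle f(s,\cdot),Z_s\rangle$ is a martingale with bracket
\begin{equation}\label{qv}
\int\langle |f|^2+|\partial_yf|^2,Z_s\rangle\,ds .
\end{equation}
In particular $W_t(\lambda)$ is bounded in $L^2$ for complex $|\lambda|<1$. It converges a.s., locally uniformly in the unit disc, to an analytic function \cite{B}. Hence its values on $I$ determine $W_\infty$.

Let $G_t$ be the event that all particles stay in $\{(s,y):|y|\le\sqrt2s+K\}$ up to time $t$, and let $G:=\bigcap_tG_t$. The maximal inequality for $W_t(\pm\sqrt2)$ shows that $\pp(G)\to1$ as $K\to\infty$. Put
$$z(t,x):=(\sqrt2t-|x|)^+,\qquad \rho(t,x):=\e^tp_t(x)\,\frac{1+z(t,x)}{t}.$$
The many-to-one formula and the barrier probability for a Brownian bridge give
\begin{equation}\label{mean}
\E[\langle f,Z_s\rangle;G_s]\le C\int f(y)\rho(s,y)\,dy\qquad(s\ge1,\ f\ge0).
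\end{equation}
We have $s-y^2/2s\le c(v)s-vy$, with equality if $y=vs$. Also $z(s,y)\le z(r,x)+|x-y|$ for $s\le r$. Therefore, for $1\le r/10\le s\le r$, $v=x/r$ and $f\ge0$,
\begin{equation}\label{tilt}
\E[\langle f(x-\cdot),Z_s\rangle;G_s]\le C\rho(r,x)\,\e^{-c(v)(r-s)}N_v(f),
\end{equation}
where
$$N_v(f):=\int(1+|\xi|)\e^{v\xi}f(\xi)\,d\xi .$$

\subsection{BBM as a self-exciting point process}

Declare the initial particles \emph{active}. When an active particle branches, it continues its life and produces one \emph{latent} particle. When a latent particle branches, it is replaced by two active particles; we call the space-time location of this event a \emph{point}. Active particles therefore live forever.

Let $A_t$ and $L_t$ be the active and latent populations, so that $Z_t=A_t+L_t$. The signed measure $D_t:=A_t-2L_t$ has drift $(\frac12\Delta-2)D_t$. The brackets of its martingales are at most $16$ times \eqref{qv}. Note that $L_t=(Z_t-D_t)/3$.

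Mark each point with the entire displacement paths of its two active particles. Let $\mathcal H_r$ be generated by the paths of the initial particles and the marked points up to time $r$. If the active particle $i$ is created at time $\sigma_i$ and has path $\beta_i$, put
\begin{equation}\label{Lam}
\Lambda(r,x):=\sum_{i:\sigma_i<r}\int_{\sigma_i}^r\e^{-(r-b)}p_{r-b}(x-\beta_i(b))\,db .
\end{equation}
Latent particles are emitted along each active path by a Poisson process. By the marking theorem, the points have $\mathcal H_r$-intensity $\Lambda$, and their marks are independent pairs of Brownian motions. For the same reason, given $\mathcal H_r$, the measure $L_r$ is Poisson with intensity $\Lambda(r,x)dx$. So $Z_r$ has the law of the \emph{census} at time $r$, by which we mean $A_r$ plus such a Poisson measure.

The next lemma is a form of the Kabanov--Liptser--Shiryaev inequality; see \cite[Chapter V]{JS}.

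\begin{lemma}\label{hell}
Let $P,P'$ be laws on $[0,t]$ of nonexplosive marked point processes, with the same initial law and the same law of the marks. Suppose that their intensities $\Lambda,\Lambda'$ have the same zero set, and let $H_s:=\int_0^s\!\int(\sqrt\Lambda-\sqrt{\Lambda'})^2$. Then for every $\delta>0$,
$$\tv(P,P')\le\sqrt\delta+P(H_t\ge\delta).$$
\end{lemma}

\begin{proof}
Let $M_s$ be the likelihood ratio. Its product formula shows that $\sqrt{M_s}\,\e^{H_s/2}$ is a $P$-local martingale. Stopped at $S:=t\wedge\inf\{s:H_s\ge\delta\}$, it is bounded in $L^2$. Hence $E_P\sqrt{M_S}\ge\e^{-\delta/2}$, and the laws up to time $S$ are within $\sqrt\delta$ of each other. Finally, $S=t$ on $\{H_t<\delta\}$.
\end{proof}

\begin{lemma}\label{add}
Consider a Poisson measure on $\R$ with finite intensity $\Lambda(x)dx$, and let $M>0$.
\begin{description}
\item{(i)} Adding an independent atom with density $f\le1$ changes its law in $\tv$ by at most $\int_{\{\Lambda<M\}}f+M^{-1/2}$.
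\item{(ii)} Adding an independent Poisson measure with intensity $f\le n$, where $\int f\le n$, changes its law by at most $(\int_{\{\Lambda<M\}}f+n^2/M)^{1/2}$.
\end{description}
\end{lemma}

\begin{proof}
(i) The part of the new law in which the atom falls in $\{\Lambda\ge M\}$ has density $\sum_yf(y)\Lambda(y)^{-1}1_{\{\Lambda(y)\ge M\}}$, the sum being over all atoms. This density has variance at most $1/M$.

(ii) The squared distance is at most $\int(\sqrt{\Lambda+f}-\sqrt\Lambda)^2\le\int\min(f,f^2/\Lambda)$.
\end{proof}

Let $r_0$ be large, and define the \emph{bulk}
$$\D:=\{(r,x):\ r\ge r_0,\ z(r,x)\ge1.6\log r\}.$$
We have $\rho(r,x)\ge r^{3/4}$ on $\D$. Below we often write $\rho$ for $\rho(r,x)$.

\begin{lemma}\label{mask}
\begin{description}
\item{(i)} There are $\epsilon,\gamma>0$ such that, for one initial particle anywhere in $[-1,1]$,
$$\pp(\Lambda(r,x)<w\rho)\le Cw^\gamma\qquad\text{for }(r,x)\in\D,\ \rho^{-\epsilon}\le w\le1 .$$
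\item{(ii)} There is an integer $n_0$ with the following property. Let $\nu$ consist of $n_0$ independent uniform atoms in $[-1,1]$, and let $\Lambda^*$ be the intensity \eqref{Lam} of a BBM started from $\nu$. Then for $(r,x)\in\D$ and $d\in\R$,
$$\E\min\big(d^2/\Lambda^*(r,x),\,|d|\big)\le C\big(d^2/\rho+\rho^{-7}\big).$$
\end{description}
\end{lemma}

\begin{proof}
(i) Write $z=z(r,x)$ and let $0\le u\le z/200$. Outside an event of probability $C\e^{-u/2}$, there are at least $u$ particles at time $u$, all of them in $[-3u,3u]$. For such a position $y$ we have
$$z(r-u-2,x-y)\ge0.95z,\qquad \rho(r-u-2,x-y)\ge\e^{-C(u+1)}\rho .$$
Apply Lemma \ref{second} of the Appendix to their independent subtrees. We get
$$n:=Z_{r-2}([x-1,x+1])\ge\e^{-C_1(u+1)}\rho$$
outside an event of probability $C\e^{-c_0u}$.

Each of these $n$ particles has, independently and with probability at least $c_0$, an active descendant which stays in $[x-2,x+2]$ during $[r-1,r]$. Hence $\Lambda(r,x)\ge c_0n$, except with conditional probability $\e^{-c_0n}$. Now take $u=(2C_1)^{-1}\log(1/w)$. Since $\log\rho\le\sqrt2z$, this choice is allowed if $\epsilon\le\frac12$ is small enough. It gives $n\ge c_0\sqrt w\rho\ge c_0/w$, and (i) follows.

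(ii) Choose $n_0$ with $n_0\gamma\epsilon\ge4$. Then $\pp(\Lambda^*<w\rho)\le Cw^{4/\epsilon}$ in the range of (i). Consequently
$$\E[\rho/\Lambda^*;\Lambda^*\ge\rho^{1-\epsilon}]\le C,\qquad \pp(\Lambda^*<\rho^{1-\epsilon})\le C\rho^{-4}.$$
It remains to use $|d|\rho^{-4}\le d^2/\rho+\rho^{-7}$.
\end{proof}

\subsection{Prediction of the population from $W_\infty$}

Let $t$ be large and $|x|\le3t/2$. Put $v=x/t$ and
$$\lambda_*:=(1-1/t)\big(-v/2+i\sqrt{1-v^2/4}\big).$$
Integrating along a vertical segment, define the real random variables
$$H_j(t,x):=\frac1{6\pi i}\int_{\bar\lambda_*}^{\lambda_*}\lambda^j\e^{\lambda x+c(\lambda)t}W_\infty(\lambda)\,d\lambda .$$
Define also
$$V(t,x):=\e^{t-x^2/2t}\,t^{-3/2}\big(1+z(t,x)+\sqrt t\big)\log t .$$

\begin{lemma}\label{pred}
For $j\in\{0,2\}$ and $0<b\le3t/4$,
$$\E\Big[\big(\langle p_b^{(j)}(x-\cdot),L_{t-b}\rangle-\e^{-b}H_j(t,x)\big)^2;G\Big]\le C(1+b^{-j-1/2})\,\e^{-b/2}\,V(t,x).$$
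\end{lemma}

\begin{proof}
\emph{A kernel bound.} Write $\lambda_*=\alpha+i\omega_*$, so that $|\alpha|\le3/4$ and $\omega_*\ge0.6$. For $u>0$, the function $\Gamma_j(u,\xi):=\e^up_u^{(j)}(\xi)$ is the integral of $(2\pi i)^{-1}\lambda^j\e^{\lambda\xi+c(\lambda)u}$ over the line $\mathrm{Re}\,\lambda=\alpha$. For $u\in\R$, let $h_j(u,\xi)$ be the same integral over $[\bar\lambda_*,\lambda_*]$. We claim that for $j\le3$,
\begin{equation}\label{ker}
|h_j-1_{\{u>1\}}\Gamma_j|(u,\xi)\le C\,\mathcal E(u,\xi),\qquad
\mathcal E(u,\xi):=\frac{\e^{\alpha\xi+u\,\mathrm{Re}\,c(\lambda_*)}}{1+|\xi|+|u|}.
\end{equation}
The left side is an integral over the segment if $u\le1$, and over the two complementary rays if $u>1$. At $\lambda=\alpha+i\theta$, the modulus of the exponential is the numerator of $\mathcal E$ times $\e^{-(\theta^2-\omega_*^2)u/2}$. In both cases
$$\int(1+|\theta|)^3\e^{-(\theta^2-\omega_*^2)u/2}d\theta\le C/(1+|u|)$$
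over the relevant contour. This proves \eqref{ker} when $|\xi|\le2(1+|u|)$. Otherwise $|\xi+\lambda u|\ge|\xi|/2$ on the contour, and one integration by parts proves it.

\emph{The contribution of $Z$.} Write $u=t-s$ and $\xi=x-y$, and put $k_j(s,y):=(1_{\{u>b\}}\Gamma_j-h_j)(u,\xi)$. Note that $\langle h_j(t-s,x-\cdot),Z_s\rangle\to3H_j$ as $s\to\infty$. By \eqref{qv}, the variable
$$\e^b\langle p_b^{(j)}(x-\cdot),Z_{t-b}\rangle-3H_j$$
is the limit of a martingale with initial value $\langle k_j(0,\cdot),\mu\rangle$ and bracket $\int\langle k_j^2+k_{j+1}^2,Z_s\rangle ds$. Stop this martingale when $G_s$ fails. Its second moment on $G$ is then at most the squared initial value plus $\int\E[\langle k_j^2+k_{j+1}^2,Z_s\rangle;G_s]ds$. By \eqref{ker}, $|k_j|$ is at most $C\mathcal E$, with the extra term $|\Gamma_j|$ when $u$ lies between $b$ and $1$.

Put $v'=-2\alpha$ and $\delta=1-|\lambda_*|^2\in[1/t,2/t]$. Then $2\,\mathrm{Re}\,c(\lambda_*)=c(v')+\delta$ and $c(v')t-v'x\le t-x^2/2t+2$. Therefore
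$$\mathcal E(u,\xi)^2\le C\e^{t-x^2/2t}\,\frac{\e^{v'y-c(v')s}}{(1+|\xi|+|u|)^2}.$$
The mean of $\langle\e^{v'\cdot-c(v')s},Z_s\rangle$ is bounded. So the initial value and the times with $|u|>t/2$ contribute at most $C\e^{t-x^2/2t}/t$. For $|u|\le t/2$ we use \eqref{mean} and
$$\rho(s,y)\e^{v'y-c(v')s}\le\frac Ct\,p_s(y-v's)\big(1+z(t,x)+|\xi|+|u|\big).$$
These times contribute at most $C\e^{t-x^2/2t}$ multiplied by
$$\frac{1+z(t,x)}{t^{3/2}}\int_{|u|\le t/2}\int_\R\frac{d\xi\,du}{(1+|\xi|+|u|)^2}+\frac1t\int_{|u|\le t/2}\frac{du}{1+|u|}.$$
Altogether, $\mathcal E$ contributes at most $CV(t,x)$.

Next, the bound $|p_u^{(j)}(\xi)|\le Cu^{-(j+1)/2}\e^{-\xi^2/4u}$ gives
\begin{equation}\label{heat}
N_v\big((p_u^{(j)})^2\big)\le Cu^{-j-1/2}(1+u)\e^{v^2u/2}.
\end{equation}
By \eqref{tilt}, the terms $\Gamma_j$ and $\Gamma_{j+1}$ contribute at most $C\rho(t,x)(1+b^{-j-1/2})\e^{3b/2}$. After division by $\e^{2b}$, all these bounds have the required form.

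\emph{The contribution of $D$.} The variable $\langle p_b^{(j)}(x-\cdot),D_{t-b}\rangle$ is the terminal value of the martingale $\e^{-2(u-b)}\langle p_u^{(j)}(x-\cdot),D_s\rangle$, $s\le t-b$. By \eqref{tilt} and \eqref{heat}, the times with $u\le0.9t$ contribute at most $C\rho(t,x)(1+b^{-j-1/2})\e^{-b/2}$ to its second moment on $G$. For $u>0.9t$, and for the initial value, use $(p_u^{(j)})^2+(p_u^{(j+1)})^2\le C\e^{v^2u/2-v\xi}$. This gives the bound $C\e^{-b}\e^{-5(u-b)}\e^{t-x^2/2t}$, which is negligible because $u-b\ge0.15t$. Since $L=(Z-D)/3$, the lemma follows.
\end{proof}

\section{Proofs of the main results}

The heart of the proof is the following proposition. The configuration $\nu$ is that of Lemma \ref{mask}.

\begin{proposition}\label{sim}
There are Markov kernels $\mathcal K_{r_0,\eta,t}$, from analytic functions on the unit disc to finite point measures, which do not depend on $\mu$ and satisfy, for every $\mu$,
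$$\lim_{r_0\to\infty}\limsup_{\eta\to0}\limsup_{t\to\infty}\
\tv\Big(\E_\mu\big[\mathcal K_{r_0,\eta,t}(W_\infty,\cdot)\big],\ \pp_{\mu+\nu}(Z_t\in\cdot)\Big)=0 .$$
\end{proposition}

In Sections \ref{sec:slow}--\ref{sec:sim}, constants do not depend on $r_0$ or $\eta$ unless we say so.

\subsection{The slowed population}\label{sec:slow}

For small $\eta>0$ let $U=\exp(\eta^{-2})$, $R=\exp(U^3)$ and $t_*=R^2$. With $\ell(r)=\log(\e+r)$, put
$$\tau(r):=\eta\log\ell(r)+2\log\frac{U+\ell(r)}{U+1}+10\log(1+r/R),\qquad\kappa:=\tau'.$$
The function $\kappa$ is decreasing, $\kappa(r)\le13/(\e+r)$, and $\kappa(0)\to0$ as $\eta\to0$. We assume $\kappa(0)\le0.1$ and $t_*>r_0$. If $r_0$ is large, then
\begin{equation}\label{reg}
\kappa(b)\le1.1\,\kappa(r)\,r/b\qquad(r\ge r_0,\ r/3\le b\le r).
\end{equation}
The slow clock is $\phi(r):=r-\tau(r)$ for $r\le t_*$, and $\phi(r):=\phi(t_*)$ afterwards. Put $\omega(r):=\e^{-\tau(r/3)}$. Let $\hat\kappa$ be equal to $\kappa$ on $[0,t_*)$, to $1$ on $[t_*,3t_*)$, and to $0$ afterwards.

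\begin{lemma}\label{cap}
As $\eta\to0$,
$$\int_{r_0}^\infty\hat\kappa^2\omega\,r\log r\,dr\to0,\qquad
\int_{r_0}^\infty\hat\kappa^{1.9}\omega\,r^{0.8}\,dr\le Cr_0^{-0.1}+o(1).$$
\end{lemma}

\begin{proof}
On $[t_*,3t_*)$ we have $\omega\le CR^{-10}$, so this interval contributes $o(1)$ to both integrals. The second bound now follows from $\kappa\le13/r$. For the first, note that $\omega\le C\e^{-\tau}$ and $d\ell=dr/(\e+r)$. Up to constants, the three terms of $\kappa$ contribute at most
$$\int_1^\infty\frac{\eta^2\,d\ell}{\ell^{1+\eta}}=\eta,\qquad
\int_1^\infty\frac{U^2\ell^{1-\eta}\,d\ell}{(U+\ell)^4}\le CU^{-\eta},$$
$$\int_0^\infty\frac{U^2r\,dr}{\ell(r)(R+r)^2(1+r/R)^{10}}\le\frac{CU^2}{\log R}.$$
All three tend to $0$.
\end{proof}

Move each point $(s,y)$ of $Z$ with $s<\phi(t_*)$ to $(\sigma,y)$, where $\phi(\sigma)=s$. Call these the \emph{slow points}. Suppose that an active particle $i$ of $Z$ is created at $(\phi(\sigma_i),y_i)$, with $\sigma_i<t_*$, and has path $B_i$. We associate with it a \emph{slow particle}, created at $(\sigma_i,y_i)$, with path
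$$\beta_i(r):=y_i+\int_{\sigma_i}^r\phi'(b)^{-1/2}\,d(B_i\circ\phi)(b),\qquad r\le t_* .$$
After time $t_*$, the path is continued by an independent Brownian motion. The slow points are thus marked by independent pairs of \emph{standard} Brownian motions.

Let $r<t_*$ and $\theta\in[0,1]$, and put $\phi_\theta(r)=r-\theta\tau(r)$. For a slow particle created at $(\sigma,y)$ with path $\beta$, write $a=r-\sigma$. For $0<u<a$ and $b=r-u$, define
$$f_u^\theta:=\phi_\theta'(r)\,\phi_\theta'(b)\,\e^{-u_\theta}\,p_{u_\theta}(x-y-\zeta_\theta),$$
where
$$u_\theta:=\phi_\theta(r)-\phi_\theta(b),\qquad\zeta_\theta:=\int_\sigma^b\sqrt{\phi_\theta'}\,d\beta .$$
For $r\ge t_*$, define $f_u^0$ by the same formula and put $f_u^1:=0$. For $\theta\in\{0,1\}$, let $g^\theta:=\int_0^af_u^\theta\,du$, and let $\Lambda^\theta(r,x)$ be the sum of $g^\theta$ over all slow particles created before time $r$.

By \eqref{Lam}, $\Lambda^1$ is the actual intensity of the slow points. On the other hand, $\Lambda^0$ is the intensity which the slow particles would generate if they were ordinary active particles.

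Put $a'=\phi(r)-\phi(\sigma)$. The mean of $g^0-g^1$, summed over the two particles of a slow point $(\sigma,y)$, is
\begin{equation}\label{m}
m(r,x;\sigma,y)=2(1-\e^{-a})p_a(x-y)-2\phi'(r)(1-\e^{-a'})p_{a'}(x-y).
\end{equation}
Call a slow point or particle \emph{young} at time $r$ if $r/3\le\sigma<r$, and \emph{old} if $\sigma<r/3$.

For young points and $r\ge r_0$ we have $m\ge0$. This is clear if $r\ge t_*$. If $r<t_*$, then \eqref{reg} and $1.1\cdot\frac32\log3<1.82$ give
$$a\ge a'\ge(1-1.82\,\kappa(r))a\ge\phi'(r)^2a,$$
and so $p_a\ge\sqrt{a'/a}\,p_{a'}\ge\phi'(r)p_{a'}$. We can therefore use
$$J(r,x):=1_\D(r,x)\sum_{\text{young points}}m(r,x;\sigma,y)\ \ge0$$
as an immigration rate. It is bounded, and it vanishes for $r\ge3t_*$.

\subsection{Estimates for the immigration rate}

The first lemma says that $J$ makes up the deficit $\Lambda^0-\Lambda^1$.

\begin{lemma}\label{deficit}
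\begin{description}
\item{(i)} For $(r,x)\in\D$,
$$\E[(\Lambda^0-\Lambda^1-J)^2;G]\le C\rho\,\big(\hat\kappa(r)^2\omega(r)+r\e^{-r/3}\big).$$
\item{(ii)} For $r\ge r_0$,
$$\E\Big[\int_{\{x:(r,x)\notin\D\}}\big(\sqrt{\Lambda^0}-\sqrt{\Lambda^1}\big)^2dx;G\Big]\le C\hat\kappa(r)^{1.9}\omega(r)\,r^{0.8}+C\e^{-r/2}.$$
\item{(iii)} For fixed $r_0$, $\E\int_0^{r_0}\!\int|\Lambda^0-\Lambda^1|\,dx\,dr\to0$ as $\eta\to0$.
\end{description}
\end{lemma}

\begin{proof}
\emph{One particle.} Let $r<t_*$. Differentiation in $\theta$ gives
\begin{equation}\label{der}
|\partial_\theta f_u^\theta|\le C\kappa(\sigma)\,Qf_u^\theta,\qquad Q:=1+u+\chi^2+|\chi\zeta'|/\sqrt u .
\end{equation}
Here $\chi=(x-y-\zeta_\theta)/\sqrt{u_\theta}$ and $\zeta'=\partial_\theta\zeta_\theta/\kappa(\sigma)$. The pair $(\zeta_\theta,\zeta')$ is centred Gaussian, both variances are at most $a-u$, and $0.9u\le u_\theta\le u$. Regard $f_u^\theta$ as a function of $\xi=x-y$, and abbreviate $\Pi:=((1+|v|)(1+a))^C\e^{v^2a/2}$. Gaussian integration, first in $\xi$ and then in $(\zeta_\theta,\zeta')$, yields for every $v\in\R$
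$$\E N_v\big((Qf_u^\theta)^2\big)\le C\Pi\,\e^{-u}u^{-3/2},\qquad
\E N_v\big(Q^{1.9}f_u^\theta\big)\le C\Pi\,\e^{-u/2}u^{-0.95}.$$

For a young particle, $\kappa(\sigma)\le4\kappa(r)$. The function $u^{-3/4}$ is integrable at $0$, so Minkowski's inequality in $(u,\theta)$ gives
\begin{equation}\label{one2}
\E N_v\big((g^0-g^1)^2\big)\le C\hat\kappa(r)^2\,\Pi .
\end{equation}
For $p=1.9$ and $s_0,s_1\ge0$ one has $(\sqrt{s_0}-\sqrt{s_1})^2\le C|s_0^{1/p}-s_1^{1/p}|^p$. With \eqref{der} and Jensen's inequality, this gives
\begin{equation}\label{oneH}
\E N_v\Big(\int_0^a\big(\sqrt{f_u^0}-\sqrt{f_u^1}\big)^2du\Big)\le C\hat\kappa(r)^{1.9}\,\Pi .
\end{equation}
Both bounds also hold for $t_*\le r<3t_*$. Indeed, there $f_u^1=0$ and $\hat\kappa=1$, and we use the two Gaussian estimates with $\theta=0$ and $Q$ replaced by $1$. For $r\ge3t_*$ there are no young particles.

\emph{Young points.} In the filtration of $Z$, points occur at rate $L_s(dy)ds\le Z_s(dy)ds$. Also $r-\phi(\sigma)=a+\tau(\sigma)$. So \eqref{tilt} gives, for deterministic $F\ge0$ and $v=x/r$,
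\begin{equation}\label{sum}
\E\sum_{\text{young points}}1_{G_{\phi(\sigma)}}F(\sigma,x-y)\le C\rho\,\omega(r)\int_{r/3}^{r\wedge t_*}\e^{-c(v)a}N_v(F(\sigma,\cdot))\,d\sigma .
\end{equation}
Note that $\int_0^\infty\e^{-c(v)a}\Pi\,da\le C(1+|v|)^C$.

The mark of a point is independent of the past of $Z$ and of the earlier marks. Hence the contributions of the young points to $\Lambda^0-\Lambda^1-J$, multiplied by $1_{G_{\phi(\sigma)}}$, are martingale differences. By \eqref{one2} and \eqref{sum}, their sum has second moment at most $C\hat\kappa^2\omega\rho$. This is the first term in (i).

For (ii), the Cauchy--Schwarz inequality bounds $(\sqrt{\Lambda^0}-\sqrt{\Lambda^1})^2$ by the sum over particles of $\int(\sqrt{f_u^0}-\sqrt{f_u^1})^2du$. By \eqref{oneH} and \eqref{sum}, the young particles contribute at most
$$C\hat\kappa^{1.9}\omega\int_{\{z(r,x)<1.6\log r\}}(1+|x|/r)^C\rho(r,x)\,dx\le C\hat\kappa^{1.9}\omega\,r^{0.8},$$
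because $1.6\sqrt2-1.5<0.8$.

\emph{Old particles.} Let $n\le Z_{r/3}(\R)$ be their number, and let $O$ be the sum of their $g^0+g^1$. Condition on the genealogy, including branching times and types. The positions are then Gaussian. The conditional means of $p_{u_\theta}(x-y-\zeta_\theta)$ and of $\sqrt{4\pi u_\theta}\,p_{u_\theta}(x-y-\zeta_\theta)^2$ are of the form $p_w(x-y_0)$, with $y_0$ an atom of $\mu$ and $r/3\le w\le r$. Jensen's inequality therefore bounds the first two conditional moments of $g^\theta$ by $C\max_{y_0}p_r(x-y_0)$. Since $\E n^j\le C\e^{jr/3}$ for $j=1,2$, we get
$$\E O^j\le C\e^{jr/3}\max_{y_0}p_r(x-y_0),\qquad j=1,2 .$$
The case $j=2$ gives the second term in (i), and the case $j=1$ gives the second term in (ii).

Finally, \eqref{der} bounds the expectation in (iii) by $\kappa(0)$ times a constant depending on $r_0$.
\end{proof}

The second lemma says that $J$ can be predicted from $W_\infty$.

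\begin{lemma}\label{Jhat}
There is a bounded function $\hat J\ge0$, supported in $\D\cap\{r\le3t_*\}$, which is computed from $W_\infty$ without knowledge of $\mu$ and satisfies
$$\E[(J-\hat J)^2;G]\le C\hat\kappa(r)^2\omega(r)V(r,x),\qquad(r,x)\in\D .$$
\end{lemma}

\begin{proof}
Let $(r,x)\in\D$ with $r<3t_*$. In the filtration of $Z$, the compensator of the sum defining $J$ is
$$J_1:=\int_{r/3}^{r\wedge t_*}\langle m(r,x;\sigma,\cdot),L_{\phi(\sigma)}\rangle\,\phi'(\sigma)\,d\sigma .$$
By Jensen's inequality, $m$ satisfies the bound \eqref{one2}. Thus \eqref{sum} gives $\E[(J-J_1)^2;G]\le C\hat\kappa^2\omega\rho$.

By the heat equation, \eqref{m} can be written as
$$m=\alpha_0\,p_a+\alpha_1\int_{a'}^ap_b^{(2)}\,db,$$
where
$$\alpha_1=\phi'(r)(1-\e^{-a'}),\qquad\alpha_0=2(1-\e^{-a})-2\alpha_1 .$$
Here $|\alpha_0|\le C\hat\kappa(r)$. If $r\ge t_*$, then $\alpha_1=0$. If $r<t_*$, then $\alpha_1\le1$, $a-a'\le2\kappa(r)a$ and $a'\ge0.8a$.

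Let $J_2$ be obtained from $J_1$ by replacing each $\langle p_b^{(j)}(x-\cdot),L_{\phi(\sigma)}\rangle$ with $\e^{-b}H_j(t,x)$, where $t=\phi(\sigma)+b$. All the times that occur satisfy $0.95r\le t\le r-\tau(\sigma)$. Hence $|x|\le3t/2$, $b\le3t/4$ and $V(t,x)\le C\omega(r)V(r,x)$. Lemma \ref{pred} and Minkowski's inequality give
$$\E[(J_1-J_2)^2;G]^{1/2}\le C\hat\kappa\sqrt{\omega V(r,x)}\int_0^\infty\e^{-a/5}\big(1+a+a^{-1/4}\big)\,da .$$
Since $J\ge0$ and $\rho\le V$, we may take $\hat J:=\max(J_2,0)$ on $\D\cap\{r<3t_*\}$, and $\hat J:=0$ elsewhere.
\end{proof}

\subsection{Proof of Proposition \ref{sim}}\label{sec:sim}

For a bounded, compactly supported function $j\ge0$, let $Y^j$ be the marked point process with initial active particles $\nu$ and intensity $\Lambda^Y+j$. Here $\Lambda^Y$ is computed by \eqref{Lam} from the active particles of $Y^j$.

The kernel $\mathcal K_{r_0,\eta,t}$ does the following. Given $W_\infty$, it computes $\hat J$, runs $Y^{\hat J}$, and returns the census of $Y^{\hat J}$ at time $t$.

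For the analysis, generate $Y^J$ conditionally on $Z$ and the slow particles. We realize it as the superposition of an independent BBM started from $\nu$ and the families founded by a Poisson process of points with intensity $J$. Then $\Lambda^Y\ge\Lambda^*$, where $\Lambda^*$ is as in Lemma \ref{mask} and is independent of $Z$ and the slow particles. For $f,f'\ge0$,
\begin{equation}\label{cost}
\big(\sqrt{\Lambda^Y+f}-\sqrt{\Lambda^Y+f'}\big)^2\le\min\big((f-f')^2/\Lambda^*,\,|f-f'|\big).
\end{equation}
Call a quantity \emph{negligible} if it tends to $0$ under $\lim_{r_0\to\infty}\limsup_{\eta\to0}$. For example, $\iint_\D\rho^{-7}$ is negligible, because $\rho\ge r^{3/4}$ on $\D$.

\medskip\noindent
\emph{Step 1: replacing $\hat J$ by $J$.} Given $Z$, apply Lemma \ref{hell} to $Y^J$ and $Y^{\hat J}$. We have
$$\int_{\{x:(r,x)\in\D\}}\frac{V(r,x)}{\rho(r,x)}\,dx\le C\log r\int_0^{\sqrt2r}\Big(1+\frac{\sqrt r}{1+z}\Big)dz\le Cr\log r .$$
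By \eqref{cost} and Lemmas \ref{mask}(ii) and \ref{Jhat},
$$\E[H_\infty;G]\le C\int_{r_0}^\infty\hat\kappa^2\omega\,r\log r\,dr+C\iint_\D\rho^{-7}.$$
By Lemma \ref{cap}, this is negligible for each $K$. Since $\pp(G)\to1$ as $K\to\infty$, the distance between the laws of $Y^J$ and $Y^{\hat J}$ is negligible, uniformly in the time horizon.

\medskip\noindent
\emph{Step 2: the superposition is almost a BBM.} Superpose the slow points and the points of $Y^J$, and label each point by its origin. The two labels have intensities $\Lambda^1$ and $\Lambda^Y+J$. Both are predictable functionals of the labelled marked process, and the marks are independent pairs of standard Brownian motions. Call the law of this process $P$.

Let $P'$ be the law obtained by multiplying both intensities by
$$\frac{\Lambda^0+\Lambda^Y}{\Lambda^1+\Lambda^Y+J}.$$
Under $P'$ the total intensity is $\Lambda^0+\Lambda^Y$, which is \eqref{Lam} for all the active particles together. So under $P'$ the joint census at time $t$ has law $\pp_{\mu+\nu}(Z_t\in\cdot)$.

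For the pair $P,P'$, the integrand of $H$ in Lemma \ref{hell}, summed over the labels, is
$$\Big(\sqrt{\Lambda^Y+\Lambda^0}-\sqrt{\Lambda^Y+\Lambda^1+J}\Big)^2 .$$
On $\D$ we bound it by \eqref{cost}, Lemma \ref{mask}(ii) and Lemma \ref{deficit}(i). Off $\D$ we have $J=0$, so it is at most $(\sqrt{\Lambda^0}-\sqrt{\Lambda^1})^2\le|\Lambda^0-\Lambda^1|$, and Lemma \ref{deficit}(ii) and (iii) apply. By Lemma \ref{cap}, $\E[H_\infty;G]$ is again negligible. Hence so is $\tv(P,P')$, uniformly in the time horizon.

\medskip\noindent
\emph{Step 3: discarding the slow particles.} Fix $r_0$ and $\eta$, and work under $P$. The number $n$ of slow particles is finite and does not change after time $t_*$. The joint census at time $t>3t_*$ consists of three parts: the census of $Y^J$, a Poisson measure with intensity $\Lambda^0(t,\cdot)$, and the $n$ slow particles. The first part contains a Poisson measure with intensity $\Lambda^Y(t,\cdot)\ge\Lambda^*(t,\cdot)$.

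We have $\Lambda^0(t,\cdot)\le n$ and $\int\Lambda^0(t,x)dx\le n$. Given $Z$, $Y^J$ and the paths of the slow particles, remove the second part by Lemma \ref{add}(ii) with $M=t$. Next, given only $Z$ and $Y^J$, the slow particles at time $t$ are independent, with Gaussian densities bounded by $1$. Remove them one by one by Lemma \ref{add}(i) with $M=t$.

The errors tend to $0$ in probability as $t\to\infty$. Indeed, the mass of the removed intensity and densities outside $[-t,t]$ tends to $0$. Inside this interval, $\Lambda^*$ is independent of them, and Lemma \ref{mask}(i) gives
$$\sup_{|x|\le t}\pp(\Lambda^*(t,x)<t)\to0 .$$
Combining the three steps proves the proposition. \qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{sec:end}

The function $W_\infty$ is clearly $\mathcal T$-measurable. We prove the reverse inclusion.

\medskip\noindent
\textbf{Proof of Theorem \ref{main} for $Z$.} Since $\{Z_0=0\}=\{W_\infty(0)=0\}$ a.s., we may assume that $Z_0\ne0$. Let $F$ be a tail variable with values in $[0,1]$, and let $\delta>0$. By the Markov property and martingale convergence, there are measurable functions $h_t$ with values in $[0,1]$, and a time $s$, such that
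$$\E|F-h_t(Z_t)|\le\delta\qquad\text{for all }t\ge s .$$

Declare all particles active at time $s$. By Lemma \ref{mask}(i) and translation invariance, the resulting intensity at each fixed site tends to infinity in probability. By Lemma \ref{add}(i), we can therefore choose $T>s$ so that the laws of $(Z_s,Z_T)$ and $(Z_s,Z_T+\nu)$ are within $\delta$.

Given the past up to time $T$, the process $Z_{T+\cdot}$ is a BBM started from $Z_T$, and its martingale limit is $\e^{c(\lambda)T}W_\infty(\lambda)$. Apply a kernel from Proposition \ref{sim} to this function, and call the result $\tilde Z$. The kernels do not depend on $Z_T$. So by the reverse Fatou lemma we can choose $r_0,\eta,t$ such that the laws of $(Z_s,\tilde Z)$ and $(Z_s,Z_{T+t})$ are within $2\delta$. Then
$$\E|F-h_{T+t}(\tilde Z)|\le\delta+\E|h_s(Z_s)-h_{T+t}(Z_{T+t})|+2\delta\le5\delta .$$
The variable $\tilde Z$ is a function of $W_\infty$ and of randomness independent of $Z$. Averaging over that randomness shows that $F$ is within $5\delta$ in $L^1$ of a function of $W_\infty$. As $\delta$ is arbitrary, $F$ is a.s. a function of $W_\infty$. \qed

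\medskip\noindent
\textbf{Proof of Theorem \ref{main} for $X$.} We use the skeleton decomposition of \cite{BKM}; see also \cite[Proposition 2.2]{Y}. For $\psi(\lambda)=-\lambda+\lambda^2$ it couples $X$ with a binary BBM $Z$ of rate $1$ in the following way.
\begin{itemize}
\item Given $X_t$, the measure $Z_t$ is Poisson with intensity $X_t$.
\item Given $X_0$ and $Z$, the process $X$ is the sum of a process $X^*$ and an independent Poisson family of excursions, which immigrate at rate $2Z_u(dx)du$.
\item Both $X^*$ and the excursions evolve with branching mechanism $\lambda+\lambda^2$.
\end{itemize}
In particular, they all die out in finite time, and the excursion measure gives finite mass to lifetimes larger than $1$.

It follows that, for each $s$, the process $X$ eventually coincides with the sum of the excursions born after time $s$. So a bounded tail variable $F$ of $X$ is a.s. a function of those excursions. Their conditional law depends only on $(Z_u)_{u\ge s}$. Kolmogorov's zero-one law, applied given $X_0$ and $Z$, yields
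$$F=\E[F\mid X_0,Z]=\E[F\mid Z_u,\ u\ge s]\qquad\text{for every }s .$$
Thus $F$ is a.s. a tail variable of $Z$, and hence a function of the martingale limit of $Z$.

It remains to note that $X$ and $Z$ have the same martingale limit. For real $|\lambda|<1$, the Poisson property shows that the difference of their additive martingales at time $t$ has second moment $\e^{-(1-\lambda^2)t}\langle\e^{-2\lambda\,\cdot},X_0\rangle$ given $X_0$. This tends to $0$. \qed

\medskip\noindent
\textbf{Proof of Corollary \ref{cor}.} (i) The limit of a bounded martingale $h(t,\Xi_t)$ is a tail variable, so Theorem \ref{main} applies. The converse is the Markov property.

(ii) By the Markov property, the distance at time $t$ equals the distance on $\sigma(\Xi_s:s\ge t)$. By reverse martingale convergence, it tends to the distance on $\mathcal T$. Now apply Theorem \ref{main} under $\frac12(\pp_\mu+\pp_{\mu'})$.

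(iii) A time shift by $u$ multiplies $W_\infty(\lambda)$ by $\e^{c(\lambda)u}$, so the function in the statement is invariant. Conversely, let $F$ be bounded and invariant. Apply Theorem \ref{main} to the process shifted by an independent exponential time. This gives a bounded $g$ such that, a.s., $F=g(\e^{c(\cdot)u}W_\infty)$ for almost every $u>0$. Therefore
$$F=\lim_{n\to\infty}\frac1n\int_0^ng(\e^{c(\cdot)u}W_\infty)\,du .$$
On $\{W_\infty(0)>0\}$, the right side is unchanged when $W_\infty$ is multiplied by $W_\infty(0)^{-c(\cdot)}$. On the complement, $W_\infty\equiv0$. \qed

\appendix
\section{Appendix}

\begin{lemma}\label{second}
Let $Z_0=\delta_0$. For large $r$ and $z:=z(r,x)\ge1.5\log r$,
$$\pp\big(Z_r([x-1,x+1])\ge c_0\rho(r,x)\big)\ge c_0 .$$
\end{lemma}

\begin{proof}
Assume $x\ge0$. Put $v=x/r$ and $\beta=(2-4r^{-1}\log r)^{1/2}$, so that $z/20\le\beta r-x\le z$. Let $N$ count the particles in $[x-1,x+1]$ at time $r$ whose paths have stayed below the line $s\mapsto\beta s+1$. The barrier probability for a Brownian bridge gives $c_0\rho\le\E N\le C\rho$, and $\rho\ge1$. By the Paley--Zygmund inequality, it suffices to show that $\E N^2\le C\rho^2$.

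Let $\mu_s$ be the mean measure at time $s$ of the particles that have stayed below the line. Let $n(s,y)$ be the mean contribution to $N$ of one such particle at $(s,y)$. Then
$$\E N^2=\E N+2\int_0^r\langle n(s,\cdot)^2,\mu_s\rangle\,ds,\qquad\langle n(s,\cdot),\mu_s\rangle=\E N .$$
Write $u=r-s$ and $\zeta=\beta s+1-y\ge0$. Exponential tilting and the barrier probability give
$$\frac{n(s,y)}{\rho}\le C\Big(\frac r{1+u}\Big)^{1/2}\min\Big(\frac rz,\frac{(1+\zeta)r}{1+u}\Big)\,\e^{-v\zeta-s(\beta-v)^2/2}\,r^{-2s/r}.$$

If $v\le1$, the right side is at most $C(r/(1+u))^{1/2}\e^{-s/20}$, whose integral over $[0,r]$ is bounded. If $v>1$ and $s\ge r/2$, it is at most $C(r/(1+u))^{3/2}r^{-2s/r}$, whose integral over $[r/2,r]$ is bounded. By the identity for $\langle n(s,\cdot),\mu_s\rangle$, these two cases contribute at most $C\rho^2$.

Finally let $v>1$ and $s<r/2$. We have
$$\mu_s(dy)\le Cs^{-1/2}\min(1,\zeta/s)\,\e^{\beta\zeta}\,r^{2s/r}\,dy .$$
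Hence
$$\rho^{-2}\langle n(s,\cdot)^2,\mu_s\rangle\le\frac{C}{\sqrt s\,(1+s)}\int_0^\infty(1+\zeta)^3\e^{-(2-\sqrt2)\zeta}\,d\zeta ,$$
which is integrable in $s$.
\end{proof}

\end{document}
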